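# Equations of Motion and Log-Periodic Expansion for Interacting Lattice Kinks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an interaction law for any number of widely separated kinks in the momentum-conserving discrete $\phi^4$ model, at every lattice spacing $0<h<1$. The law holds with error bounds, allows for radiation, and includes a weak Peierls–Nabarro force when momentum conservation is broken. It confirms the force predicted by Manton's method but changes the equation of motion at leading order. We also construct exact $N$-kink clusters and determine the trajectories of all clusters that come to rest at the rate $1/t$. Unlike continuum clusters, they expand with an oscillation that is periodic in $\log t$ and does not decay.

## 1. Introduction

Distant solitary waves act on each other through their tails. Manton [1] computed the resulting force from the flow of momentum between the waves. For continuum scalar fields this picture has been made rigorous by Jendrej, Kowalczyk and Lawrie [2] for kink–antikink pairs, and by Jendrej and Lawrie [3] for clusters of $N$ kinks whose velocities tend to zero. In such a cluster every gap equals $(2/\mu)\log t+\text{const}+o(1)$, where $\mu$ is the decay rate of the tails.

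Less is known on lattices, where kinks usually feel a Peierls–Nabarro (PN) barrier. Combined tail and PN forces have been obtained variationally [4], and stationary multi-kinks have been constructed rigorously [5]. Barrier-free discretizations are reviewed in [6], and collisions in them have been simulated [7]. Kevrekidis, Khare, Saxena, Bena and Bishop [8] applied Manton's method formally to the barrier-free $\phi^4$ lattice of [9, 10]. They obtained a constant-mass equation for the kink–antikink separation, and asked for an extension to lattices without conserved momentum. We know of no earlier proof of a dynamical interaction law for this lattice.

Our aim is to find and prove the law at fixed spacing. We show that the positions of $N$ alternating kinks obey
$$\frac{d}{dt}\big(M(s_j)\dot s_j\big)=f_j-f_{j-1}+\delta\,\Gamma(s_j)$$
up to controlled errors (Theorem 1). Here $f_j$ is the force of [8], $M$ is an explicit periodic mass, and $\delta\Gamma$ is the PN force of a weak perturbation. For $\delta=0$ this system has exactly one logarithmically expanding motion for each center of mass, and that motion is log-periodic (Theorem 2). Each such motion is realized by an exact lattice solution, and every cluster that comes to rest at the rate $1/t$ converges to one of them (Theorem 3). As a consequence, no constant mass gives the correct separation of a pair, for any $h$.

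The lattice is not Hamiltonian [6], so the energy conservation used in [2, 3] is unavailable. The particle system is also no longer the Toda system of [3]. We do adapt the localized momenta of [3]. A position-dependent kink mass already appears in the collective-coordinate work of Speight and Ward [11] on a different lattice.

Section 2 derives the equations of motion, Section 3 studies their expanding solutions, and Section 4 treats clusters in the full lattice. Section 5 summarizes the results and their limitations.

## 2. Kink Interactions in the Discrete $\phi^4$ Model

Fix $0<h<1$ and $N\ge2$, and put $C=h^{-2}$. We consider
$$\ddot u=F(u)+\delta G(u),\qquad F(u)_n=C\Delta_2u_n+2u_n-u_n^2(u_{n+1}+u_{n-1}),\tag{1}$$
where $\Delta_2u_n=u_{n+1}+u_{n-1}-2u_n$. The term $G(u)_n$ is a smooth odd function of $(u_{n-1},u_n,u_{n+1})$ that vanishes at $(1,1,1)$. The model of [8] is $\delta=0$.

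Norms and inner products are those of $\ell^2(\mathbb Z)$ unless marked. Implicit constants may depend on $h$, $N$ and $G$. The operator $\nabla v_n=(v_{n+1}-v_{n-1})/2$ is antisymmetric. Direct multiplication gives the telescopic identity
$$-(\nabla u)_nF(u)_n=J_n-J_{n-1},\qquad J_n=\tfrac12\big[(1-u_nu_{n+1})^2-C(u_{n+1}-u_n)^2\big].\tag{2}$$
Thus $\langle\nabla u,F(u)\rangle=0$ whenever $u$ approaches $\pm1$ in $\ell^2$ at each end. For $\delta=0$ the momentum $P=-\langle\nabla u,\dot u\rangle$ is conserved [10].

Let $\tanh\alpha=h$, $\mu=2\alpha$ and $K(x)=\tanh\alpha x$. The addition formula shows that $F(\pm K(\cdot-s))=0$ for all $s$. It also shows that $\psi(x)=[K(x+1)-K(x-1)]/2$ satisfies
$$\psi=\frac{K'}{\alpha h\,(C-K^2)},\qquad K'\psi=\frac{K'}h-\alpha(C-1)\psi .\tag{3}$$
We define the mass and the PN force by
$$M(s)=\sum_nK'(n-s)\psi(n-s)>0,\qquad \Gamma(s)=-\big\langle\psi(\cdot-s),G(K(\cdot-s))\big\rangle .$$
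Since $\sum_n\psi(n-s)=2$, Eq. (3) and Poisson summation give
$$M(s)=\frac1h\sum_nK'(n-s)-2\alpha(C-1)=\bar M+\frac{4\pi^2}{\alpha h}\sum_{m\ge1}\frac{m\cos2\pi ms}{\sinh(\pi^2m/\alpha)},\tag{4}$$
with $\bar M=(\sinh2\alpha-2\alpha)/\sinh^2\alpha$. We put $X(s)=\int_0^sM$, so that $X(s+1)=X(s)+\bar M$.

For $s_1<\dots<s_N$ let $K_j,Z_j,\psi_j$ denote $K,K',\psi$ evaluated at $n-s_j$. Set
$$\sigma_j=(-1)^{j-1},\qquad V_j=\sigma_jK_j,\qquad U(s)=-1+\sum_j\sigma_j(1+K_j).$$
Then $|U|\le1$. The separation and the forces are measured by
$$\rho=e^{-\mu d}=\sum_{j<N}e^{-\mu(s_{j+1}-s_j)},\qquad f_j=\kappa e^{-\mu(s_{j+1}-s_j)},\qquad\kappa=32\cosh^2\alpha,$$
with $f_0=f_N=0$. Every gap is at least $d$.

The linearization factors as $A:=-F'(u)=DL$, where $D=\operatorname{diag}(C-u_n^2)$ and $L$ is symmetric:
$$(Lv)_n=-v_{n+1}-v_{n-1}+\frac{2(C-1)+2u_n(u_{n+1}+u_{n-1})}{C-u_n^2}\,v_n .$$
Unless stated otherwise, these operators are evaluated at $U(s)$. Finally, let $\omega_n=\min(\rho,\sum_ke^{-\mu|n-s_k|})$. It satisfies $\|\omega\|\lesssim d^{1/2}\rho$ and $\|\omega\|_1\lesssim d\rho$.

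**Lemma 1.** *Let $\rho$ be small.*

(i) *The sequences $F(U)$, $(U-V_j)Z_j$, $LZ_j$, $D\psi_j-Z_j/(\alpha h)$ and $Z_jZ_k$ ($j\ne k$) are $O(\omega_n)$.*

(ii) $-\langle\nabla V_j,F(U)\rangle=f_j-f_{j-1}+O(\rho^{3/2})$.

(iii) *$B:=L+\sum_j\psi_j\otimes\psi_j\ge c_0>0$, and $B^{-1}$ is bounded on $\ell^\infty$, uniformly in $s$.*

*The bounds in (i) and (ii) also hold for all derivatives in $s$.*

*Proof.* (i) The difference $U-V_j$ is the sum of $\sigma_k(K_k-1)$ over $k<j$ and $\sigma_k(K_k+1)$ over $k>j$. Hence
$$|U-V_j|\lesssim\min(1,\rho e^{\mu|n-s_j|}).\tag{5}$$
We also have $Z_j,\psi_j\lesssim e^{-\mu|n-s_j|}$ and $L(V_j)Z_j=0$. Together with (3), this gives all the bounds except the one on $F(U)$.

Between $s_j$ and $s_{j+1}$, write $U=\sigma_j(1-a-b)+O(\omega_n)$ with $a=1-K_j$ and $b=1+K_{j+1}$. The polynomial map $F$ vanishes at $1$, $1-a$ and $1-b$. Therefore $F(1-a-b)=O(a_nb_n)=O(\omega_n)$. Outside $[s_1,s_N]$, $U$ equals the nearest $V_j$ up to $O(\omega_n)$.

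(ii) Let $n_j$ be an integer nearest to $(s_j+s_{j+1})/2$, with $n_0=-\infty$ and $n_N=\infty$. Near $n_j$ we may replace $a_n$ by $2e^{-\mu(n-s_j)}$ and $b_n$ by $2e^{\mu(n-s_{j+1})}$. These are $O(\rho^{1/2})$, and the resulting error in $U$ is $O(\rho)$. Put $\hat a=a_n+a_{n+1}$ and $\hat b=b_n+b_{n+1}$. Up to $O(\rho)$,
$$1-U_nU_{n+1}=\hat a+\hat b,\qquad \sigma_j(U_{n+1}-U_n)/h=\hat a-\hat b .$$
Thus $J_{n_j}=2\hat a\hat b+O(\rho^{3/2})=f_j+O(\rho^{3/2})$. Now sum (2) over $n_{j-1}<n\le n_j$. The restriction of $\nabla U$ to this interval differs from $\nabla V_j$ by $O(\rho^{1/2})$ in $\ell^1$, and $\|F(U)\|_\infty\lesssim\rho$. This proves (ii).

These estimates persist when $s$ ranges over a complex polydisc of fixed small radius, with $n_j$ and $\omega$ frozen. Cauchy's inequalities give the derivative bounds.

(iii) The Jacobi operator $L(V_j)$ has essential spectrum in $[4/(C-1),\infty)$ and the positive null vector $Z_j$. So $0$ is a simple eigenvalue at the bottom of its spectrum. Since $\langle\psi_j,Z_j\rangle>0$, we get $L(V_j)+\psi_j\otimes\psi_j\ge2c_0$. The bound is uniform in $s_j$ by periodicity and continuity.

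Choose a partition $\sum_j\zeta_j^2=1$ with slopes $O(1/d)$ and with $\zeta_j=1$ within $d/3$ of $s_j$. Let $\zeta_j$ be supported between the neighboring kinks. By localization,
$$\langle v,Bv\rangle=\sum_j\big\langle\zeta_jv,(L(V_j)+\psi_j\otimes\psi_j)\zeta_jv\big\rangle+o(1)\|v\|^2\qquad(\rho\to0).$$
So $B\ge c_0$. Moreover $|B_{nm}|\lesssim e^{-\mu|n-m|}$, so conjugation by $e^{\vartheta|n-n'|}$ changes $B$ by $O(\vartheta)$ in norm, uniformly in $n'$. The entries of $B^{-1}$ therefore decay exponentially off the diagonal (the Combes–Thomas argument [12]). ∎

Suppose $u$ is close to some $U(a)$ with $\rho(a)$ small. The implicit function theorem gives a unique nearby $s$, depending smoothly on $u$, with
$$u=U(s)+g,\qquad\langle\psi_j,g\rangle=0\quad(1\le j\le N).\tag{6}$$
Indeed, the Jacobian is $\operatorname{diag}(\sigma_jM(s_j))+o(1)$. We have $|s-a|+\|g\|\lesssim\|u-U(a)\|$, and Lemma 1(iii) gives $\langle g,Lg\rangle\ge c_0\|g\|^2$.

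Along a solution, put
$$R=\|g\|+\|\dot g\|,\qquad\eta=R+|\dot s|+\rho^{1/2}+|\delta|^{1/2}.$$
Take a smooth $\chi$ that equals $1$ on $[-\frac13,\frac13]$ and is supported in $[-\frac12,\frac12]$. Following [3], define
$$\chi_j=\chi\Big(\frac{n-s_j}d\Big),\qquad P_j=-\langle\nabla V_j+\chi_j\nabla g,\dot u\rangle .$$

**Lemma 2.** *If $\eta$ is small, then $|\dot s|+\|\dot g\|\lesssim\|\dot u\|$, $|\ddot s|\lesssim\eta^2$, and*
$$P_j=M(s_j)\dot s_j+O(\eta^2),\qquad \dot P_j=f_j-f_{j-1}+\delta\Gamma(s_j)+O(R^2/d+\eta^3).\tag{7}$$

*Proof.* We have $\dot u=\sum_k\dot V_k+\dot g$ with $\dot V_k=-\sigma_k\dot s_kZ_k$. Differentiating (6) gives $\langle\psi_j,\dot g\rangle=O(|\dot s|\|g\|)$. Hence
$$-\langle\nabla V_j,\dot u\rangle=M(s_j)\dot s_j+O\big((d\rho+\|g\|)|\dot s|\big).$$
This proves the bound on $|\dot s|+\|\dot g\|$ and the formula for $P_j$. Next, in $\ell^2$,
$$\ddot g+Ag=b+\sum_k\sigma_k\ddot s_kZ_k+O(R^2+|\delta|R),\tag{8}$$
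$$b=F(U)+\delta G(U)-\sum_k\sigma_k\dot s_k^2K''(\cdot-s_k).$$
Pair (8) with $\psi_j$. Differentiating (6) twice gives $\langle\psi_j,\ddot g\rangle=O(\eta^2+|\ddot s|R)$. Also $\|b\|_\infty\lesssim\eta^2$ and $\|A^*\psi_j\|=\|LD\psi_j\|\lesssim\|\omega\|$. Thus $|\ddot s|\lesssim\eta^2$.

It remains to compute $\dot P_j$. Call a term *negligible* if it is $O(R^2/d+\eta^3)$. By Young's inequality, $\eta R\rho^{1/3}$ and $R\|\omega\|$ are negligible.

*Kinetic terms.* Expand $\langle\nabla\dot V_j+\chi_j\nabla\dot g+\dot\chi_j\nabla g,\dot u\rangle$. By antisymmetry, $\langle\nabla\dot V_j,\dot V_j\rangle=0$ and
$$\langle\nabla\dot V_j,\dot g\rangle+\langle\chi_j\nabla\dot g,\dot V_j\rangle=-\langle(1-\chi_j)\nabla\dot g,\dot V_j\rangle=O(\eta R\rho^{1/3}).$$
The terms containing $\dot V_k$ with $k\ne j$ are $O(\eta^2d\rho+\eta R\rho^{1/2})$. Summation by parts gives $\langle\chi_j\nabla\dot g,\dot g\rangle=O(R^2/d)$. Finally $\dot\chi_j=O(\eta)$. So all kinetic terms are negligible.

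*Terms containing $F$.* Put $w=V_j+g$ and write $F(u)=F(U)+F(w)+r$. Since $F(V_j)=0$, the remainder $r_n$ is a mixed second difference. It is bounded by a constant times the product of the maxima of $|U-V_j|$ and $|g|$ over $n-1,n,n+1$. By (5), $r$ contributes $O(R\|\omega\|+\rho^{1/2}R^2)$.

By Lemma 1, $F(U)$ contributes $f_j-f_{j-1}+O(\rho^{3/2}+R\|\omega\|)$. By (2), $F(w)$ contributes
$$-\langle\nabla V_j+\chi_j\nabla g,F(w)\rangle=\langle(1-\chi_j)\nabla g,F(w)\rangle .$$
On the support of $1-\chi_j$ we have $F(w)=(C-1)\Delta_2g-4g$, up to $O((\rho^{1/3}+R)R)$ in $\ell^2$. Both $\nabla g\,\Delta_2g$ and $g\nabla g$ are telescopic. Summation by parts therefore shows that this contribution is negligible.

*Terms containing $G$.* Since $G$ is odd, these equal $\delta\Gamma(s_j)+O(|\delta|(R+d\rho))$. ∎

We can now compare the lattice with the particle system
$$\frac d{dt}\big(M(y_j)\dot y_j\big)=f_j(y)-f_{j-1}(y)+\delta\Gamma(y_j),\qquad1\le j\le N.\tag{9}$$

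**Theorem 1.** *For each $T>0$ there are $\varepsilon_0,c_T>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, $0\le\theta\le\varepsilon_0$ and $|\delta|\le\varepsilon^2$. Let $y$ solve (9) on $[0,t_*]$, where $t_*\le T/\varepsilon$, with $\rho(y)\le\varepsilon^2$ and $|\dot y|\le\varepsilon$. Let $u$ solve (1), and suppose that at $t=0$ its decomposition (6) has $s=y$, $\dot s=\dot y$ and $R\le\theta\varepsilon$. Then $u$ exists on $[0,t_*]$, and there*
$$|s-y|+\frac{|\dot s-\dot y|}\varepsilon\le c_T\Big(\varepsilon+\frac{\theta^2}{|\log\varepsilon|}\Big),\qquad R\le c_T\big(\theta\varepsilon+\varepsilon^2|\log\varepsilon|^{1/2}\big).$$

*Proof.* Put $\Lambda=|\log\varepsilon|$. Work on the maximal interval where $R\le\varepsilon$, $|s-y|\le1$ and $|\dot s-\dot y|\le\varepsilon$. There $\eta\lesssim\varepsilon$ and $d\gtrsim\Lambda$. By Lemmas 1 and 2,
$$\|b\|\lesssim\varepsilon^2\Lambda^{1/2},\qquad\|\dot b\|\lesssim\varepsilon^3\Lambda^{1/2}.$$
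For a large constant $c_1$, the quantity
$$E=\langle\dot g,D^{-1}\dot g\rangle+\langle g,Lg\rangle-2\langle g,D^{-1}b\rangle+c_1\varepsilon^4\Lambda$$
is comparable to $R^2+\varepsilon^4\Lambda$. Its derivative is
$$\dot E=2\langle D^{-1}\dot g,\ddot g+Ag-b\rangle+O(\varepsilon R^2+\varepsilon^3\Lambda^{1/2}R).$$
Insert (8), and use $\langle D^{-1}\dot g,Z_k\rangle=\alpha h\langle\dot g,\psi_k\rangle+O(\|\omega\|R)=O(\varepsilon R)$. We obtain $|\dot E|\lesssim\varepsilon E$, and Gronwall's inequality bounds $R$ as claimed.

Now let
$$Y=\sum_j\Big(|X(s_j)-X(y_j)|+\varepsilon^{-1}|P_j-M(y_j)\dot y_j|\Big).$$
The forces have Lipschitz constant $O(\varepsilon^2)$ in this region. So (7) gives $Y(0)\lesssim\varepsilon$ and $\dot Y\lesssim\varepsilon Y+\varepsilon^2+R^2/(\varepsilon\Lambda)$. Hence $Y\lesssim_T\varepsilon+\theta^2/\Lambda$, which gives the bound on $s-y$ and $\dot s-\dot y$. For small $\varepsilon_0$ all three assumed bounds are strictly improved, so the interval is all of $[0,t_*]$. ∎

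Several comments are in order.

- *Comparison with the constant-mass equation.* The force $f_j$ agrees with [8], because $C\sinh^2\alpha=\cosh^2\alpha$. The inertia does not. On the time scale $1/\varepsilon$ the kinks move across lattice cells, and both the variation of $M$ and the term $M'\dot s_j^2$ enter at leading order. For superposed kinks released from rest, the case simulated in [8], we have $\theta=0$ and the error is $O(\varepsilon)$.

- *Size of the correction.* At the spacing $h=1/2$ used in [8], the oscillating part of (4) is below $10^{-5}\bar M$. This is consistent with the agreement reported there. As $h\to1$, however, $M(0)\ge\alpha h\to\infty$ while $\bar M\to2$. As $h\to0$ we have $\bar M/h\to4/3$ and $\kappa\to32$, the continuum values.

- *The Peierls–Nabarro force.* Take $G(u)_n=u_n^2\Delta_2u_n$, so that $\delta=1$ would be the standard discretization. Then $G(K)=C\Delta_2K+2KK'/\alpha$. The sums $\langle\nabla K,\Delta_2K\rangle$ and $\langle\nabla K,K\rangle$ telescope to zero, and $K''=-2\alpha KK'$. So (3) and (4) give
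$$\Gamma(s)=-M'(s)/\alpha^2 .$$
The PN potential is thus $\delta M/\alpha^2$. Theorem 1 answers the question of [8] in the regime where the PN force is at most comparable to the tail force.

## 3. Expanding Motions in the Particle Model

From now on $\delta=0$. In the variables $x_j=X(s_j)$, the system (9) reads
$$\ddot x_j=f_j-f_{j-1}.\tag{10}$$
Put $\nu_j=2j-N-1$ and $\lambda=e^\mu=(1+h)/(1-h)$. The continuum scaling symmetry survives only in discrete form. If $s(t)$ is a solution, then so is
$$s^{(k)}(t)=s(\lambda^kt)-k\nu,\qquad k\in\mathbb Z,\tag{11}$$
because $X(s+1)=X(s)+\bar M$. Since $\sum\nu_j=0$, a constant value of $\sum_jX(s_j)$ is unchanged by (11).

**Theorem 2.** *For each $c\in\mathbb R$ there is exactly one solution $S^c$ of (10) on $(0,\infty)$ such that $\sum_jX(S^c_j)=c$ and $S^c-\nu\mu^{-1}\log t$ is bounded. It has the form*
$$S^c_j(t)=\frac{2j-N-1}{\mu}\log t+\Theta^c_j(\log t),\tag{12}$$
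*where $\Theta^c$ is smooth and $\mu$-periodic. For every $h$ and $c$, at least one of the functions $\Theta^c_{j+1}-\Theta^c_j$ is nonconstant.*

*Proof. Existence.* Let $\tau=\log t$ and $k_j=j(N-j)$. Substitute
$$x_j=\frac cN+\frac{\bar M}\mu(\nu_j\tau+z_{j-1}-z_j),\qquad z_0=z_N=0 .$$
The function $X^{-1}(x)-x/\bar M$ is $\bar M$-periodic. Summing the first $j$ equations of (10) therefore gives the equivalent system
$$-z_j''+z_j'=\Phi_j(\tau,z):=\beta_j(\tau,z)\,e^{z_{j+1}+z_{j-1}-2z_j}-k_j,\qquad1\le j<N.$$
Here $\beta_j$ is smooth, $\mu$-periodic in $\tau$, and bounded between two positive constants.

Note that $2k_j-k_{j+1}-k_{j-1}=2$. Consider the box $|z_j|\le rk_j$ with $r$ large. Then $\Phi_j<0$ on the face $z_j=rk_j$, and $\Phi_j>0$ on the opposite face. Choose $p>0$ so large that $pz_j+\Phi_j$ increases with $z_j$ in the box. Then $|pz_j+\Phi_j|\le prk_j$ there.

On continuous $\mu$-periodic functions, $(p-\partial_\tau^2+\partial_\tau)^{-1}$ is compact. By the maximum principle its norm is at most $1/p$. Schauder's theorem gives a fixed point of $z\mapsto(p-\partial_\tau^2+\partial_\tau)^{-1}(pz+\Phi)$ with values in the box. This is a solution of the form (12).

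*Uniqueness.* Let $x,\tilde x$ be two solutions as in the statement, and put $w=x-\tilde x$ and $W=\sum_j|w_j|$. The force $f_j$ increases with $x_j$ and decreases with $x_{j+1}$. So
$$\varphi_j:=f_j(x)-f_j(\tilde x)=a_jw_j-b_jw_{j+1},\qquad a_j,b_j>0.$$
Kato's inequality $|w_j|''\ge(\operatorname{sgn}w_j)w_j''$, valid in distributions, yields
$$\ddot W\ge\sum_{j<N}\varphi_j\,(\operatorname{sgn}w_j-\operatorname{sgn}w_{j+1}).\tag{13}$$
Each term on the right is positive unless the two signs agree, in which case it vanishes. Thus $W$ is convex and bounded on $(0,\infty)$. It is therefore nonincreasing, with a finite limit $W(0^+)$.

Apply (11) to both solutions and let $k\to-\infty$. The rescaled solutions and their second derivatives are locally bounded. A subsequence converges to a pair of solutions for which $W\equiv W(0^+)$. For this pair, (13) forces all $w_j$ to have the same sign at almost every time. Since $\sum w_j=0$, they vanish. Hence $W(0^+)=0$, and so $W\equiv0$.

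*Oscillation.* Suppose all $\Theta^c_{j+1}-\Theta^c_j$ are constant. Then every $t^2\ddot x_j$ is constant, and (12) forces $x_j=\nu_j\bar M\tau/\mu+\text{const}$. It follows that $x_1+x_N$ is a constant $c'$. It also follows that $S^c_N=\mathcal T(S^c_1)$, where $\mathcal T(s)=s-2X(s)/\bar M+\text{const}$. Since $S^c_1$ takes all real values,
$$X(\mathcal T(s))=c'-X(s)\qquad(s\in\mathbb R).$$
By (4), $X$ is meromorphic on $\mathbb C$, with poles at the points of $\mathbb Z+\frac{i\pi}\alpha(\mathbb Z+\frac12)$. The identity extends to the complement of these poles, where its right side is finite. But $\mathcal T$ has a pole, so on that complement it takes all sufficiently large values. These include poles of $X$, a contradiction. ∎

We add two comments.

- *The kink–antikink pair.* For $N=2$, put $x=X(S_2^c)$ and $f(x)=\kappa\exp\{-\mu[X^{-1}(x)-X^{-1}(c-x)]\}$. Then $\ddot x=-f(x)$, and $S^c$ is given by the quadrature
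$$t=\int_{-\infty}^x\Big(2\int_\xi^\infty f\Big)^{-1/2}d\xi .$$

- *The continuum law.* If $M$ is replaced by $\bar M$, the gaps become $\mu^{-1}\log[\kappa\mu t^2/(\bar Mk_j)]$. Multiplied by $h$, they tend to $\frac12\log(48t^2/k_j)$ as $h\to0$. This is the law of [3] in the present units. The periodic term in (12) is an instance of discrete scale invariance in the sense of [13].

## 4. Kink Clusters in the Discrete $\phi^4$ Model

A solution of $\ddot u=F(u)$ on a half-line $[t_0,\infty)$ will be called an *$N$-kink cluster* if, for some continuous $a(t)$,
$$\rho(a(t))\to0,\qquad\|u(t)-U(a(t))\|\to0,\qquad\|\dot u(t)\|=O(1/t).$$
Its positions $s(t)$ are defined by (6) for large $t$.

**Theorem 3.** *Let $0<h<1$ and $N\ge2$.*

(a) *For every $N$-kink cluster there is $c\in\mathbb R$ such that, as $t\to\infty$,*
$$|s-S^c|+t|\dot s-\dot S^c|+\|u-U(S^c)\|\to0 .$$

(b) *For every $c\in\mathbb R$ there is an $N$-kink cluster with $\|u-U(S^c)\|=O(t^{-1+\vartheta})$ for all $\vartheta>0$.*

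*Proof of (a).* We first bound the remainder without using an energy. Integrate $\ddot u=F(u)$ over $[t,t+1]$. On this interval $u$ varies by $O(1/t)$, so $\|F(u(t))\|\lesssim1/t$. Now $F(u)=F(U)-Ag+O(\|g\|^2)$ and $\|Ag\|\gtrsim\|g\|$. Hence $\|g\|\lesssim t^{-1}+\rho^{1/2}$. By Lemma 2, $|\dot s|\lesssim1/t$ and $\eta\lesssim t^{-1}+\rho^{1/2}$.

*Upper bound on the forces.* The sums $Q_j=P_1+\dots+P_j$, with $Q_0=0$, satisfy
$$Q_j=O(1/t),\qquad\dot Q_j=f_j+o(t^{-2}+\rho).$$
Sum over $j<N$ and integrate over $[t,2t]$. This gives $\int_t^{2t}\rho\lesssim1/t$. Since $|\dot s|\lesssim1/t$, $\rho$ varies by a bounded factor on this interval, and so $\rho\lesssim t^{-2}$. Consequently $\eta\lesssim1/t$ and
$$Q_j=-\int_t^\infty f_j+o(1/t),\qquad0\le j\le N.$$

*Lower bound on the forces.* Put $x_j=X(s_j)$ and $\ell_j=x_{j+1}-x_j-2\bar M\mu^{-1}\log t$. Then $t^2f_j$ is comparable to $e^{-\mu\ell_j/\bar M}$, so $\ell_j$ is bounded below. By (7),
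$$\dot x_{j+1}-\dot x_j=Q_{j+1}-2Q_j+Q_{j-1}+O(t^{-2})\le2\int_t^\infty f_j+o(1/t).$$
We also have $|\dot f_j|\le c_2f_j/t$ and $f_j\le c_2t^{-2}$ for some $c_2$. Therefore
$$t\int_t^\infty f_j\le\int_1^\infty\min\big(t^2f_j(t)\,r^{c_2},\,c_2r^{-2}\big)\,dr .$$
The right side tends to zero with $t^2f_j(t)$. So $\dot\ell_j<0$ whenever $t$ and $\ell_j$ are both large, and $\ell_j$ is bounded above.

*The center of mass.* The conserved momentum $P$ is $O(1/t)$, hence zero. Also $\sum_jP_j-P=\langle(1-\sum_j\chi_j)\nabla g,\dot u\rangle=O(t^{-2})$. Thus $\sum_j\dot x_j=O(t^{-2})$, and $\sum_jx_j$ converges to some $c$. It follows that $s-\nu\mu^{-1}\log t$ is bounded.

*Convergence.* Consider $s^{(k)}$ from (11) and the momenta $\lambda^kP_j(\lambda^kt)$, as $k\to+\infty$. They are locally bounded and equicontinuous on $(0,\infty)$. By (7), every limit solves (10) and meets the conditions of Theorem 2, so it equals $S^c$. Since $S^c$ is invariant under (11), uniform convergence on $[1,\lambda]$ is the assertion of (a). ∎

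*Proof of (b).* We build an approximate solution of arbitrarily high order and then solve backward from infinity. This general strategy comes from the construction of multi-solitons [14, 15]. Write $S=S^c$.

Let $\mathcal S^m$ be the class of smooth functions of large $t$ whose $i$-th derivative is $O(t^{-m-i+\vartheta})$, for all $i\ge0$ and $\vartheta>0$. Values lie in $\mathbb R^N$ or $\ell^2$. Orders add under multiplication.

*Step 1: approximate solutions.* For $s\in S+\mathcal S^1$ and $g\in\mathcal S^2$, with no orthogonality imposed, put
$$\mathcal R=\partial_t^2(U(s)+g)-F(U(s)+g),\qquad p_j=-\langle\nabla V_j,\mathcal R\rangle .$$
Along such curves $\rho$ is comparable to $t^{-2}$. The sequences in Lemma 1(i) lie in $\mathcal S^2$, and so does $A^*\nabla V_j$. The error in Lemma 1(ii) lies in $\mathcal S^3$.

Let $\mathcal N$ be the part of $F(U+g)$ that is at least quadratic in $g$. Then $\mathcal R=\sum_k\ddot V_k-F(U)+Ag+\ddot g-\mathcal N$. Using $\langle\nabla\dot V_j,\dot V_j\rangle=0$, we get
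$$\begin{aligned}p_j={}&\big[\partial_t^2X(s_j)-f_j+f_{j-1}\big]+\big[\langle\nabla V_j,F(U)\rangle+f_j-f_{j-1}\big]\\&-\sum_{k\ne j}\langle\nabla V_j,\ddot V_k\rangle-\langle A^*\nabla V_j,g\rangle-\langle\nabla V_j,\ddot g-\mathcal N\rangle .\end{aligned}$$
The second bracket is in $\mathcal S^3$, and the second line is in $\mathcal S^4$. Let $\mathcal L$ be the linearization of the first bracket at $S$. The derivative bounds of Lemma 1 and Taylor's formula give two rules:

1. Adding $\xi\in\mathcal S^k$ ($k\ge1$) to $s$ changes $\mathcal R$ by $\mathcal S^{k+2}$ and $p$ by $\mathcal L\xi+\mathcal S^{k+3}$.
2. Adding $\gamma\in\mathcal S^k$ ($k\ge2$) to $g$ changes $\mathcal R$ by $A\gamma+\mathcal S^{k+2}$ and $p$ by $\mathcal S^{k+2}$.

Moreover, $\mathcal L\xi=q$ has a solution $\xi\in\mathcal S^k$ for every $q\in\mathcal S^{k+2}$. To see this, use the unknowns $M(S_j)\xi_j$ and the time $\tau=\log t$. The equation then has periodic coefficients and source $t^2q$, and Floquet's theorem reduces it to constant coefficients. Integrate from $+\infty$ on the exponents with real part above $-k$, and from a finite time on the others. Derivative bounds follow from the equation.

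We claim that for each integer $m\ge2$ one can achieve $\mathcal R\in\mathcal S^m$ and $p\in\mathcal S^{m+1}$. For $m=2$ take $(s,g)=(S,0)$. Suppose the claim holds for $m$. First add to $s$ a solution $\xi\in\mathcal S^{m-1}$ of $\mathcal L\xi=-p$. By rule 1, now $\mathcal R\in\mathcal S^m$ and $p\in\mathcal S^{m+2}$.

Next put $\gamma=-B^{-1}D^{-1}\mathcal R\in\mathcal S^m$. Pair $B\gamma=-D^{-1}\mathcal R$ with $Z_j$. By Lemma 1(i),
$$M(s_j)\langle\psi_j,\gamma\rangle=\alpha h\,\sigma_jp_j+\mathcal S^{m+2}\subset\mathcal S^{m+2}.$$
Hence $A\gamma=-\mathcal R-\sum_j\langle\psi_j,\gamma\rangle D\psi_j=-\mathcal R+\mathcal S^{m+2}$. By rule 2, adding $\gamma$ to $g$ puts both $\mathcal R$ and $p$ in $\mathcal S^{m+2}$. This proves the claim.

Let $\bar u=U(s)+g$ be the approximation of order $m$. The first correction $\gamma$ is $O(t^{-2})$ in $\ell^\infty$ by Lemma 1(iii), and all later ones lie in $\mathcal S^3$. So for $t\ge t_m$,
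$$\|g\|_\infty\lesssim t^{-2},\qquad\|\partial_t\bar u\|\lesssim t^{-1},\qquad\|\partial_t^2\bar u\|_\infty\lesssim t^{-2},\tag{14}$$
with constants independent of $m$.

*Step 2: a linear estimate.* Evaluate $A$, $D$ and $L$ at $\bar u(t)$. We claim there is an exponent $\varkappa$, independent of $m$, with the following property. If $\ddot v+Av=b$ and $v(T)=\dot v(T)=0$, then for $t\le T$ and $t$ large,
$$\|\dot v(t)\|+t^{-1}\|v(t)\|\lesssim\int_t^T(t'/t)^{\varkappa}\|b(t')\|\,dt'.\tag{15}$$

Let $H=D^{1/2}LD^{1/2}$. By Lemma 1(iii), there is $c_3>0$ such that $H$ has spectral dimension at most $N$ below $c_3$. The vectors $Y_j=D^{-1/2}Z_j$ are almost orthogonal and have norms comparable to $1$. By Lemma 1(i) and (14),
$$\|HY_j\|=o(t^{-1}),\qquad\langle Y_k,HY_j\rangle=\langle Z_k,LZ_j\rangle=O(t^{-2}).$$
Let $\Pi$ be the spectral projection of $H$ onto $(-\infty,c_3/2)$. Then $\|(1-\Pi)Y_j\|\lesssim\|HY_j\|$. So $\Pi$ has rank $N$, the $\Pi Y_j$ form a well-conditioned basis of its range, and $\|H\Pi\|\lesssim t^{-2}$. The rest of the spectrum lies in $[c_3,\infty)$. The Riesz formula and (14) give $\|\dot\Pi\|\lesssim t^{-1}$ and $\|\ddot\Pi\|\lesssim t^{-2}$.

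Put $w=D^{-1/2}v$, $w_0=\Pi w$ and $w_1=w-w_0$. Then
$$\|\ddot w_0\|+\|\ddot w_1+Hw_1\|\lesssim\|b\|+t^{-1}\|\dot w\|+t^{-2}\|w\| .$$
Hence $E=\|\dot w_0\|^2+t^{-2}\|w_0\|^2+\|\dot w_1\|^2+\langle w_1,Hw_1\rangle$ satisfies
$$|\dot E|\lesssim E/t+E^{1/2}\|b\|,$$
with a constant independent of $m$. Gronwall's inequality gives (15).

*Step 3: the exact solution.* Fix $m>\varkappa+7$. For large $t$ we have $\|\mathcal R\|\le t^{1-m}$. Let $u^T$ solve the lattice equation with the same data as $\bar u$ at time $T$. Then $v=u^T-\bar u$ satisfies $\ddot v+Av=-\mathcal R+O(\|v\|^2)$.

As long as $\|v\|\le t^{4-m}$, the right side is $O(t^{1-m})$, and (15) gives
$$\|v\|\lesssim t^{3-m},\qquad\|\dot v\|\lesssim t^{2-m}.$$
This improves the assumed bound for $t\ge t_0$, where $t_0$ is independent of $T$. So the estimates hold on all of $[t_0,T]$.

Let $T\to\infty$. The Arzelà–Ascoli theorem at each site and a diagonal argument give a solution $u$ on $[t_0,\infty)$. It obeys the same bounds by Fatou's lemma. Since $\bar u-U(S)\in\mathcal S^1$ and $\|\partial_t\bar u\|\lesssim1/t$, this proves (b). ∎

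We close the section with two comments.

- *No constant mass suffices.* For any $k>0$, the solutions of $\ddot r=-ke^{-\mu r}$ that expand logarithmically are $r=(2/\mu)\log(t-t_1)+\text{const}$. By Theorems 2 and 3, two-kink clusters exist, and for each of them $s_2-s_1-(2/\mu)\log t$ approaches a nonconstant periodic function of $\log t$. So the constant-mass equation of [8] and the continuum law of [2, 3] both miss a term that does not decay, at every $h\in(0,1)$.

- *Self-similarity.* Asymptotically, multiplying time by $(1+h)/(1-h)$ moves the $j$-th kink by exactly $2j-N-1$ sites.

## 5. Conclusions

We have turned the Manton calculation for the discrete $\phi^4$ model into a theorem, valid for any number of kinks and any spacing $0<h<1$. The telescopic identity determines the force. The inertia is the periodic function (4), and a weak violation of momentum conservation adds an explicit PN force. In the unperturbed lattice, exact clusters exist for every center of mass, and the center of mass determines their limiting log-periodic trajectories.

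The results have three limitations. First, the constants are not uniform as $h\to0$ or $h\to1$. Second, Theorem 1 requires well-separated kinks and a weak perturbation, so it covers neither the collision itself nor the standard discretization $\delta=1$. Third, the rate $\|\dot u\|=O(1/t)$ is an assumption in Theorem 3(a), whereas in the continuum it can be deduced using energy conservation [3]. We have not excluded solutions that come to rest more slowly. We have also not parametrized the clusters that share a limiting trajectory.
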